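\documentclass[oneside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pl}{\partial}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\CO}{\operatorname{CO}_0}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\step}[1]{\bigskip\noindent\emph{#1}\par\nopagebreak\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
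\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Causal rigidity for Lipschitz spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a bijection between strongly causal spacetimes of dimension at least three, which preserves the chronological relation, is a conformal diffeomorphism as soon as the metrics are locally Lipschitz. This extends the theorem of Hawking, King and McCarthy (1976) to metrics that have no exponential map. We deduce that, in every dimension, a bijection between such spacetimes that preserves the time separation is an isometry of class $C^{1,1}$. For every $\alpha<1$, both statements fail for metrics of class $C^{0,\alpha}$. Together, these results answer a question of Braun. The analytic ingredient is a Lorentzian Liouville theorem for Lipschitz maps. It follows from the Piola identity, which becomes elliptic on the conformal Lorentz group when its time component is given a suitable negative weight.
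\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction, main results and applications}

A theorem of Alexandrov and Zeeman \cite{Ale67,Zee64} states that Minkowski space of dimension $d\ge3$ is determined by its causal order. A bijection that preserves the order in both directions is composed of a Lorentz transformation, a dilation and a translation. No regularity of the bijection is assumed. The counterpart for curved spacetimes is due to Hawking, King and McCarthy \cite{HKM76}, and was extended to distinguishing spacetimes by Malament \cite{Mal77}:
\begin{quote}
\emph{A bijection between smooth, strongly causal spacetimes of dimension $d\ge3$, which preserves the chronological relation in both directions, is a smooth conformal diffeomorphism.}
\end{quote}
This result underlies the approaches to Lorentzian geometry that start from the causal order or from the time separation function, such as causal sets \cite{BLMS87} and Lorentzian length spaces \cite{KS18}. Its proof constructs coordinates from null geodesics, and relies on their smooth dependence on initial data. For metrics below $C^{1,1}$, such as the Lipschitz metrics of thin shells and impulsive gravitational waves, geodesics need not even be determined by their initial data \cite{SS18}.

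To the best of our knowledge, the strongest result for rough metrics is the following recent theorem of Braun \cite[Section 1.3]{Bra26}:
\begin{quote}
\emph{A locally bi-Lipschitz homeomorphism that preserves the time separation between strongly causal metrics of class $C^{k,\alpha}$, where $k\ge0$ and $0<\alpha\le1$, is an isometry of class $C^{k+1,\alpha}$.}
\end{quote}
Braun asks whether the bi-Lipschitz assumption can be dropped. We show that it can if $k+\alpha\ge1$, and that it cannot if $k+\alpha<1$. The positive answer is a consequence of our main result, which is the Hawking--King--McCarthy theorem for Lipschitz metrics.

\subsection{Liouville's theorem and the Piola identity in Lorentzian signature}

A \emph{spacetime} $(\M,\g)$ is a smooth, connected, $d$-dimensional manifold without boundary, with a continuous metric of signature $(-,+,\dots,+)$ and a time orientation. All regularity classes are local. We write $\eta=\diag(-1,1,\dots,1)$, and denote by $e_0,\dots,e_{d-1}$ the standard basis of $\R^d$. Norms and inner products of vectors and matrices in coordinates are Euclidean.

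Our starting point is the Piola identity
\begin{equation}\label{eq:piola}
\div\cof Df=0,
\end{equation}
which holds weakly for every Lipschitz map $f$ between open subsets of $\R^d$. If $Df\in\operatorname{SO}(d)$ a.e., then $\cof Df=Df$, so that $f$ is harmonic and therefore smooth. This argument goes back to Reshetnyak \cite{Res67}. Kupferman, Maor and Shachar \cite{KMS19} carried it over to Riemannian manifolds, and combined it with a compactness argument to obtain asymptotic rigidity. We follow their strategy.

In Lorentzian signature the same substitution produces a wave equation, which has no regularizing effect. However, the rows of \eqref{eq:piola} can be weighted independently. Set
\begin{equation}\label{eq:theta}
\Theta=\diag\left(-\tfrac32,1,\dots,1\right).
\end{equation}
We show that for $d\ge3$ the map $F\mapsto\Theta\cof F$ is strictly monotone on the identity component of the linear conformal Lorentz group (Proposition~\ref{prop:monotone}). This leads to our first result.

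\begin{theorem}[Liouville's theorem for Lipschitz maps]\label{thm:liouville}
Let $(\M,\g)$ and $(\N,\h)$ be oriented spacetimes of dimension $d\ge3$, with metrics of class $C^{k,\alpha}$, where $k\ge0$ and $0<\alpha<1$. Let $f:\M\to\N$ be locally Lipschitz. Suppose that, almost everywhere, $df$ preserves the orientation and the time orientation and
\[
f^*\h=\lambda^2\g,
\]
where $\lambda>0$ is locally bounded away from zero. Then $f$ is a conformal local diffeomorphism of class $C^{k+1,\alpha}$. If the metrics are locally Lipschitz, then $f\in W^{2,p}_\loc$ for every $p<\infty$.
\end{theorem}

For the Riemannian analogue see \cite{Res78,LS14}. In Lorentzian signature, bi-Lipschitz isometries were treated in \cite{Bra26}, by means of the $p$-wave operator. That operator is elliptic on temporal functions for $p<1$; see also \cite{BGMOS24}. Its conformally invariant exponent is $p=d$, which lies outside this range \cite[Section 1.4]{Bra26}. The weight $\Theta$ gets around this obstruction by coupling all the components of $f$.

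\subsection{The Hawking--King--McCarthy theorem for Lipschitz metrics}

A \emph{causal curve} is a locally Lipschitz curve whose velocity is a.e.\ a nonzero future-directed causal vector. A \emph{timelike curve} is a piecewise $C^1$ curve whose one-sided velocities are all future-directed and timelike. We write $x\ll y$ if a timelike curve runs from $x$ to $y$, and $x\le y$ if $x=y$ or a causal curve does. The relation $\ll$ is open and transitive. For Lipschitz metrics, the other customary classes of timelike curves define the same relation \cite{CG12,GKSS20}.

A spacetime is \emph{strongly causal} if for every point $x$ and every neighborhood $V$ of $x$ there is a neighborhood $U$ of $x$ such that all causal curves with endpoints in $U$ lie in $V$. A \emph{chronological isomorphism} is a bijection $f$ such that $x\ll y$ if and only if $f(x)\ll f(y)$.

\begin{theorem}\label{thm:main}
Let $(\M,\g)$ and $(\N,\h)$ be strongly causal spacetimes of dimension $d\ge3$ with locally Lipschitz metrics. Then every chronological isomorphism $f:\M\to\N$ is a conformal $C^1$ diffeomorphism, and belongs to $W^{2,p}_\loc$ for every $p<\infty$.

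If the metrics are of class $C^{k,\alpha}$, where $k\ge1$ and $0<\alpha<1$, then $f$ is of class $C^{k+1,\alpha}$.
\end{theorem}

\paragraph{Sketch of proof}
By Theorem~\ref{thm:liouville}, the main point is to show that $f$ is locally Lipschitz. The time component of $f$ increases along each time line of a chart, hence its upper derivative $\Lambda$ along these lines is finite on a dense set. We show that finiteness propagates.

For a Lipschitz metric, moving the vertex of a light cone by $\delta$ moves the whole cone by $O(\delta)$. Thus, if $\Lambda(a)$ is finite and $b$ lies on the future light cone of $a$, then one null component of the increment of $f$ at $b$ is controlled by $\Lambda(a)$. This increment is essentially a causal vector, and a causal vector is controlled by any two distinct null components. Therefore,
\[
\Lambda(b)\le C\,(\Lambda(a_1)+\Lambda(a_2))
\]
whenever the light cones of $f(a_1)$ and $f(a_2)$ cross transversally at $f(b)$. For $d\ge3$, two applications of this inequality lead from two fixed points to every point of an open set. The idea of comparing several families of light cones comes from Hawking's proof \cite{HKM76}. Here the cones are controlled by deforming causal curves, and geodesics are never used.

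\subsection{Applications}

The \emph{time separation} $\tau_\g(x,y)$ is the supremum of the lengths $\int\sqrt{-\g(\dot\gamma,\dot\gamma)}$ of causal curves $\gamma$ from $x$ to $y$, and is zero if there are none. Our first application is a Lorentzian Myers--Steenrod theorem, valid also in dimension two.

\begin{theorem}\label{thm:tau}
Let $(\M,\g)$ and $(\N,\h)$ be strongly causal spacetimes of dimension $d\ge2$, with metrics of class $C^{k,\alpha}$, where $k\ge0$, $0<\alpha\le1$ and $k+\alpha\ge1$. Let $f:\M\to\N$ be a bijection satisfying
\[
\tau_\h(f(x),f(y))=\tau_\g(x,y)\qquad\text{for all }x,y\in\M.
\]
Then $f$ is a diffeomorphism of class $C^{k+1,\alpha}$ and $f^*\h=\g$.
\end{theorem}

A second application is the principle that order and volume determine the geometry \cite{BLMS87}. A conformal diffeomorphism with factor $\lambda$ multiplies volume by $\lambda^d$, so Theorem~\ref{thm:main} gives:

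\begin{corollary}
In the setting of Theorem~\ref{thm:main}, a chronological isomorphism that preserves the volume measure is an isometry.
\end{corollary}

\paragraph{The role of Lipschitz continuity}
Distance-preserving bijections between Riemannian manifolds with $C^{0,\alpha}$ metrics are of class $C^{1,\alpha}$ \cite{Res78,Tay06}. In that setting a Lipschitz bound on the map is automatic, because the orthogonal group is compact. The Lorentz group is not compact, and for H\"older metrics the differential of an isometry can indeed become unbounded.

\begin{theorem}\label{thm:example}
For every $d\ge2$ and $0<\alpha<1$ there are a strongly causal metric $\g$ of class $C^{0,\alpha}$ on $\R^d$ and a homeomorphism $f:\R^d\to\R^d$ with the following properties. The map $f$ preserves $\ll$, $\le$ and $\tau_\g$ in both directions, but it is neither differentiable at the origin nor Lipschitz in any neighborhood of it. Both $\g$ and $f$ are smooth outside a spacelike subspace of codimension two.
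\end{theorem}

Thus, on the H\"older scale, the Lipschitz class is the exact threshold in Theorems~\ref{thm:main} and~\ref{thm:tau}.

\paragraph{Open questions}
\begin{enumerate}
\item Can strong causality in Theorem~\ref{thm:main} be relaxed to the distinguishing property, as in \cite{Mal77}?
\item For Lipschitz metrics we obtain $C^{1,1}$ regularity of isometries, but only $W^{2,p}$ regularity of conformal maps. We do not know whether the latter can be improved to $C^{1,1}$.
\item For H\"older metrics, how large can the singular set of a chronological isomorphism be when $d\ge3$?
\end{enumerate}

\paragraph{Structure of this paper}
Section~\ref{sec:piola} establishes the monotonicity of the weighted cofactor and proves Theorem~\ref{thm:liouville}. Section~\ref{sec:causal} contains the estimates on light cones and the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:tau} and~\ref{thm:example} are proved in Section~\ref{sec:tau}. The standard linear estimates that we use are stated in Appendix~\ref{app}.

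%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Piola identity in Lorentzian signature}\label{sec:piola}

Throughout this section $d\ge3$. We first treat maps of Minkowski space, and then pass to variable metrics by a blow-up argument and a decay estimate.

\subsection{Monotonicity of the weighted cofactor}

Let
\[
\CO=\{\lambda R\;:\;\lambda>0,\ R^T\eta R=\eta,\ \det R=1,\ R_{00}>0\}
\]
be the group of linear conformal maps of Minkowski space that preserve orientation and time orientation. With $\ip{A}{B}=\tr(AB^T)$ and $\Theta$ as in \eqref{eq:theta}, define
\[
\cQ(F_1,F_2)=\ip{F_1-F_2}{\Theta(\cof F_1-\cof F_2)}.
\]

\begin{proposition}\label{prop:monotone}
For every compact $K\subset\CO$ there is $c_K>0$ such that
\[
\cQ(F_1,F_2)\ge c_K|F_1-F_2|^2\qquad\text{for all }F_1,F_2\in K.
\]
\end{proposition}

\begin{proof}
Write $F_i=\lambda_iR_i$ and $R=R_1R_2^{-1}$. Since $(\cof F_j)^T=\lambda_j^dF_j^{-1}$, we have
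\[
\ip{F_i}{\Theta\cof F_j}=\lambda_i\lambda_j^{d-1}\tr(\Theta R_iR_j^{-1}).
\]
The matrices $R$ and $R^{-1}=\eta R^T\eta$ have the same diagonal, so $\tr(\Theta R^{-1})=\tr(\Theta R)$. Hence
\begin{equation}\label{eq:Q}
\begin{split}
\cQ(F_1,F_2)={}&(\tr\Theta)(\lambda_1-\lambda_2)(\lambda_1^{d-1}-\lambda_2^{d-1})\\
&+(\lambda_1\lambda_2^{d-1}+\lambda_2\lambda_1^{d-1})\tr\big(\Theta(I-R)\big).
\end{split}
\end{equation}
As $\tr\Theta=d-\frac52>0$, the first term controls $(\lambda_1-\lambda_2)^2$ on $K$.

For the second term, write $Re_0=(c,s\nu)$ with $c\ge1$, $s^2=c^2-1$ and $|\nu|=1$. Then
\[
R=B\begin{pmatrix}1&0\\0&O\end{pmatrix},\qquad
B=\begin{pmatrix}c&s\nu^T\\ s\nu&I+(c-1)\nu\nu^T\end{pmatrix},
\]
with $O$ orthogonal. The spatial block of $R$ has trace $\tr O+(c-1)\,\nu\cdot O\nu\le\tr O+c-1$. Therefore
\[
\tr\big(\Theta(I-R)\big)\ge\tfrac32(c-1)+\tr(I-O)-(c-1)=\tfrac12(c-1)+\tfrac12|O-I|^2.
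\]
On the other hand, $|B-I|^2=4c(c-1)$ and $|R-I|\le|B-I|+|O-I|$. It follows that
\[
|R-I|^2\le16c\,\tr\big(\Theta(I-R)\big).
\]
Since $c$ is bounded in terms of $K$, and $F_1-F_2=(\lambda_1-\lambda_2)R_1+\lambda_2(R-I)R_2$, the proposition follows from \eqref{eq:Q}.
\end{proof}

\begin{remark}
With the weight $\diag(-a,1,\dots,1)$, the boosts require $a>1$ and the dilations require $a<d-1$. These conditions are compatible exactly when $d\ge3$.
\end{remark}

A pointwise inequality of this type, combined with the Piola identity, gives a Caccioppoli inequality. This mechanism is familiar from the theory of differential inclusions; compare \cite{Sve93}.

\begin{lemma}\label{lem:cacc}
Let $K\subset\CO$ be compact, let $U\subset\R^d$ be open, and let $f_1,f_2:U\to\R^d$ be locally Lipschitz with $|Df_i|\le\ell$ a.e. Then, for every $\vp\in C_c^\infty(U)$,
\[
\int\vp^2|Df_1-Df_2|^2\le C\int|\nabla\vp|^2|f_1-f_2|^2+C\sum_{i=1}^2\int\vp^2\dist(Df_i,K),
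\]
where $C$ depends only on $K$ and $\ell$.
\end{lemma}

\begin{proof}
The function $\cQ(F_1,F_2)-c_K|F_1-F_2|^2$ is a polynomial that is nonnegative on $K\times K$. For $|F_i|\le\ell$ it is therefore at least $-C\sum_i\dist(F_i,K)$. Subtract the weak forms of \eqref{eq:piola} for $f_1$ and $f_2$, with the test function $\vp^2\Theta(f_1-f_2)$. This gives
\[
\begin{split}
\int\vp^2\cQ(Df_1,Df_2)&=-2\int\vp\ip{\Theta(f_1-f_2)\otimes\nabla\vp}{\cof Df_1-\cof Df_2}\\
&\le C\int|\vp|\,|\nabla\vp|\,|f_1-f_2|\,|Df_1-Df_2|,
\end{split}
\]
and Young's inequality completes the proof.
\end{proof}

\subsection{The linearized equation}

For invertible symmetric matrices $g,h$, set
\[
\cC_{g,h}(F)=F^ThF-\tfrac1d\tr(g^{-1}F^ThF)\,g.
\]
This expression is quadratic in $F$, and vanishes exactly when $F^ThF$ is a multiple of $g$. Its derivative at $A$ is the linear map
\[
L_{g,h,A}(Y)=Y^ThA+A^ThY-\tfrac2d\tr(g^{-1}A^ThY)\,g.
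\]

\begin{lemma}\label{lem:elliptic}
If $(g,h,A)$ ranges over a compact set of triples of invertible matrices, with $g,h$ symmetric, then there is $\kappa>0$ such that $|L_{g,h,A}(a\otimes\xi)|\ge\kappa|a||\xi|$ for all $a,\xi\in\R^d$.
\end{lemma}

\begin{proof}
We have $L_{g,h,A}(a\otimes\xi)=\xi\otimes b+b\otimes\xi-\mu g$, where $b=A^Tha$ and $\mu\in\R$. Suppose that this vanishes. The first two terms sum to a matrix of rank at most $2<d$, so $\mu=0$. Then $\xi=0$ or $b=0$, that is, $\xi=0$ or $a=0$. The uniform bound follows by compactness.
\end{proof}

\subsection{Asymptotic rigidity in Minkowski space}

\begin{proposition}\label{prop:asymptotic}
Let $K\subset\CO$ be compact. Let $f_j:B_{R_j}\to\R^d$ be uniformly Lipschitz, where $R_j\to\infty$, and suppose that $\dist(Df_j,K)\to0$ in $L^1_\loc(\R^d)$. Then a subsequence of $Df_j$ converges in $L^2_\loc(\R^d)$ to a constant matrix.
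\end{proposition}

\begin{proof}
After subtracting constants and passing to a subsequence, $f_j$ converges locally uniformly to a Lipschitz map $f:\R^d\to\R^d$. By Lemma~\ref{lem:cacc}, $Df_j$ is a Cauchy sequence in $L^2_\loc$. Hence $Df_j\to F:=Df$ in $L^2_\loc$, and $F\in K$ a.e. Applying Lemma~\ref{lem:cacc} to $f$ and its translates, we obtain $F\in W^{1,2}_\loc$. Since $K$ is a compact set of invertible matrices, also $F^{-1}\in W^{1,2}_\loc\cap L^\infty$.

To see that $F$ is constant we pull back the translation fields, a device used by Sarvas \cite{Sar79} in the Euclidean case. Let $Y_k=F^{-1}\pl_kF$. Differentiating $F^T\eta F=\lambda^2\eta$ shows that $Y_k^T\eta+\eta Y_k$ is a multiple of $\eta$. This means that $L(Y_k)=0$, where $L=L_{\eta,\eta,I}$. Fix $e\in\R^d$ and set $X=F^{-1}e$. The symmetry of $D^2f$ gives $Y_je_k=Y_ke_j$, hence
\[
\pl_jX=-Y_jX=-\sum_kX^kY_ke_j,\qquad\text{that is,}\qquad DX=-\sum_kX^kY_k.
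\]
Thus $L(DX)=0$, and $X$ is a bounded entire solution of $\div(L^*L\,DX)=0$. By Lemma~\ref{lem:elliptic} and the interior estimate (E1) of Appendix~\ref{app}, applied on arbitrarily large cubes, $X$ is constant. As $e$ is arbitrary, $F$ is constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:liouville}}

The statement is local, so we work in positively oriented charts. We may assume that $f$ is Lipschitz on an open set $U\subset\R^d$, that $\det Df\ge c_0>0$ a.e., and that the metrics and their inverses are bounded and H\"older continuous. Then
\begin{equation}\label{eq:constraint}
\cC_{\g(x),\h(f(x))}(Df(x))=0\qquad\text{for a.e. }x.
\end{equation}
Let $Q_r(x)$ be the axis-parallel cube of side $r$ centered at $x$. For such a cube $Q\subset U$, denote by $(Df)_Q$ the mean of $Df$, and set
\[
E(Q)=\left(\frac1{|Q|}\int_Q|Df-(Df)_Q|^2\right)^{1/2},\qquad
\Psi(Q)=\sup_{Q'\subset Q}E(Q').
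\]
Below, the centers of all cubes range over a fixed compact subset of $U$, and the constants are uniform over this set.

\step{Step I: $\Psi(Q_r(x))\to0$ uniformly as $r\to0$}
Otherwise there are $x_j\to x_\infty\in U$ and $r_j\to0$ such that $E(Q_{r_j}(x_j))$ is bounded away from zero. Consider the uniformly Lipschitz maps
\[
f_j(x)=r_j^{-1}\big(f(x_j+r_jx)-f(x_j)\big).
\]
Make fixed, orientation-preserving linear changes of coordinates, after which $\g(x_\infty)=\h(f(x_\infty))=\eta$ and $e_0$ is future-directed at both points. By the continuity of the metrics, $\dist(Df_j,K)\to0$ in $L^\infty_\loc$ for a compact set of the form
\[
K=\{F\in\CO:\ |F|\le C,\ \det F\ge1/C\}.
\]
By Proposition~\ref{prop:asymptotic}, a subsequence of $Df_j$ converges in $L^2_\loc$ to a constant. Returning to the original coordinates, we get $E(Q_{r_j}(x_j))\to0$ along this subsequence, a contradiction.

\step{Step II: $f\in C^{1,\alpha}$}
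We use the mean oscillation to absorb the quadratic error, in the spirit of John \cite{Joh61}. Let $Q=Q_r(x_0)$ with $r$ small, and let $A=(Df)_Q$. By Step~I and the lower bound on $\det Df$, the matrix $A$ lies in a fixed compact set of invertible matrices. Let
\[
\cC=\cC_{\g(x_0),\h(f(x_0))},\qquad L=L_{\g(x_0),\h(f(x_0)),A}.
\]
By \eqref{eq:constraint}, $|\cC(Df)|\le Cr^\alpha$ on $Q$. Since $\cC(Df)=\cC(A)+L(Df-A)+\cC(Df-A)$, there is a constant matrix $Z$ such that
\begin{equation}\label{eq:error}
|L(Df)-Z|\le C\big(r^\alpha+|Df-A|^2\big)\qquad\text{on }Q.
\end{equation}
Let $v$ solve $\div(L^*L\,Dv)=0$ in $Q$, with $w=f-v\in W_0^{1,2}(Q)$. Since $Dw$ has mean zero,
\[
\int_Q|L(Dw)|^2=\int_Q\ip{L(Df)-Z}{L(Dw)}.
\]
Lemma~\ref{lem:elliptic}, (E1), \eqref{eq:error} and the John--Nirenberg inequality (E4) now give
\[
\left(\frac1{|Q|}\int_Q|Dw|^2\right)^{1/2}\le C\big(r^\alpha+\Psi(Q)^2\big).
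\]
Applying the interior estimate (E1) to $Dv-A$, we conclude that for $0<\theta\le\frac12$,
\begin{equation}\label{eq:decay}
E(Q_{\theta r}(x_0))\le C_0\theta\,E(Q)+C_\theta\big(r^\alpha+\Psi(Q)^2\big),
\end{equation}
where $C_0$ does not depend on $\theta$.

Let $\psi(r)=\Psi(Q_r(x_0))$. If $Q'\subset Q_{\theta r}(x_0)$, then the concentric cube $\theta^{-1}Q'$ has side at most $r$ and lies in $Q_{2r}(x_0)$. Applying \eqref{eq:decay} to all these cubes, and writing $q=\theta/2$ and $R=2r$, we obtain
\[
\psi(qR)\le\big(2C_0q+C_\theta\psi(R)\big)\psi(R)+C_\theta R^\alpha.
\]
Fix $q$ such that $2C_0q\le q^\alpha/4$. By Step~I, $C_\theta\psi(R)\le q^\alpha/4$ for all $R$ below some $R_0$. Thus
\[
\psi(qR)\le\tfrac12q^\alpha\psi(R)+C_\theta R^\alpha\qquad\text{for }R\le R_0,
\]
and iteration gives $\psi(R)\le CR^\alpha$. By Campanato's criterion (E4), $Df\in C^{0,\alpha}$. In particular, \eqref{eq:constraint} and $\det Df\ge c_0$ hold everywhere, and $f$ is a conformal local diffeomorphism.

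\step{Step III: Higher regularity}
Suppose that the metrics are Lipschitz. Fix a unit vector $e$, and let $w_t(x)=(f(x+te)-f(x))/t$. Subtract \eqref{eq:constraint} at $x$ from \eqref{eq:constraint} at $x+te$. Since $\cC_{g,h}$ is quadratic, we get $L_t(Dw_t)=b_t$, where
\[
L_t(x)=L_{\g(x),\h(f(x)),A_t(x)},\qquad A_t(x)=\tfrac12\big(Df(x)+Df(x+te)\big).
\]
The term $b_t$ comes from difference quotients of $\g$ and $\h\circ f$, so it is bounded uniformly in $t$. For small $t$, the coefficients $L_t$ are equicontinuous and satisfy the bound of Lemma~\ref{lem:elliptic} uniformly. The functions $w_t$ are uniformly bounded and solve
\[
\div(L_t^*L_t\,Dw_t)=\div(L_t^*b_t).
\]
By (E2), $Dw_t$ is bounded in $L^p_\loc$. Hence $f\in W^{2,p}_\loc$ for every $p<\infty$.

Finally, let the metrics be of class $C^{k,\alpha}$ with $k\ge1$. We may now differentiate \eqref{eq:constraint}. Then $w=\pl_ef$ satisfies $L(Dw)=b$, where $L=L_{\g,\h\circ f,Df}$, and $b$ is a smooth function of $\g$, $D\g$, $\h\circ f$, $(D\h)\circ f$ and $Df$. If $f\in C^{j,\alpha}$ with $1\le j\le k$, then $L,b\in C^{j-1,\alpha}$, and (E3) gives $f\in C^{j+1,\alpha}$. Induction on $j$ completes the proof. \qed

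%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Chronological isomorphisms of Lipschitz spacetimes}\label{sec:causal}

Before proving Theorem~\ref{thm:main}, we establish two estimates on the light cones of a Lipschitz metric. They hold in every dimension $d\ge2$.

\subsection{Light cones of Lipschitz metrics}

We write $x=(x^0,\bar x)\in\R\times\R^{d-1}$. In this section $C$ denotes constants that depend only on $d$, and $\e\le1/100$ is small enough in terms of $d$.

\begin{definition}
A metric $\g$ on $\R^d$, time-oriented by $e_0$, is \emph{$\e$-flat} if, in the operator norm,
\[
\|\g(x)-\eta\|\le\e\quad\text{and}\quad\|\g(x)-\g(y)\|\le\e|x-y|\qquad\text{for all }x,y\in\R^d.
\]
\end{definition}

Near any of its points, a Lipschitz metric agrees up to a constant factor with an $\e$-flat one. Indeed, choose a chart in which $\g(0)=\eta$ and $e_0$ is future-directed. The metric $x\mapsto\g(r\pi(x))$, where $\pi$ is the nearest-point projection onto $\overline{B_1}$, is $\e$-flat for small $r$.

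Comparing the cones of an $\e$-flat metric with those of $\eta$ gives
\begin{equation}\label{eq:cones}
\begin{aligned}
|\bar y-\bar x|<(1-2\e)(y^0-x^0)\quad&\Longrightarrow\quad x\ll y,\\
x\le y\quad&\Longrightarrow\quad|\bar y-\bar x|\le(1+2\e)(y^0-x^0).
\end{aligned}
\end{equation}
Causal curves can be parametrized by $x^0$, and then $|\dot\gamma|\le2$.

The first estimate is a quantitative form of the push-up argument of Chru\'sciel and Grant \cite{CG12}.

\begin{lemma}\label{lem:push}
Let $\g$ be $\e$-flat. If $x\le y$ and $y^0-x^0<T$, then
\[
x-e^T\delta\,e_0\ll y-\delta\,e_0\qquad\text{for every }\delta>0.
\]
\end{lemma}

\begin{proof}
We may assume that $x\ne y$. Let $\gamma$ be a causal curve from $x$ to $y$, parametrized by $t\in[x^0,y^0]$. Set $b(t)=\delta e^{y^0-t}$ and $\tilde\gamma=\gamma-be_0$. The velocity of $\tilde\gamma$ is $v=\dot\gamma+be_0$, and almost everywhere
\[
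\g_{\tilde\gamma}(v,v)\le4\e b+2b(-1+2\e)+b^2(-1+\e)\le-b\le-\delta.
\]
For each point $z$, the future-directed vectors with $\g_z(v,v)\le-\delta/2$ form a convex set. By the continuity of $\g$, every sufficiently fine polygon inscribed in $\tilde\gamma$ is therefore timelike. Hence $x-e^T\delta e_0\ll y-\delta e_0$ for $t=y^0-x^0$, and the claim follows since $t<T$.
\end{proof}

\begin{corollary}[\cite{CG12}]\label{cor:push}
In a spacetime with a locally Lipschitz metric, each of $x\ll y\le z$ and $x\le y\ll z$ implies $x\ll z$. The endpoints of a causal curve of positive length are related by $\ll$.
\end{corollary}

\begin{proof}
Let $x\ll y\le z$. By subdividing the causal curve, we may assume that it lies in a chart where the metric agrees with an $\e$-flat one. For small $\delta$, the timelike curve constructed in Lemma~\ref{lem:push} stays in this chart. Since $\ll$ is open, $x\ll y-e^T\delta e_0\ll z-\delta e_0\ll z$. The second implication follows by time reversal. A causal curve of positive length has a timelike velocity at some parameter, so two nearby points on it are joined by a timelike segment. The two implications then apply.
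\end{proof}

To describe the cones more precisely, define for an $\e$-flat metric $\h$
\[
\sigma(z,y)=\sup\{s\in\R\;:\;z+se_0\ll y\}.
\]
Then $z\ll y$ if and only if $\sigma(z,y)>0$. For the Minkowski metric this function is $\sigma_0(z,y)=y^0-z^0-|\bar y-\bar z|$, and by \eqref{eq:cones},
\begin{equation}\label{eq:C0}
|\sigma(z,y)-\sigma_0(z,y)|\le3\e|\bar y-\bar z|.
\end{equation}
The second estimate shows that the increments of $\sigma$ are also close to those of $\sigma_0$, at all small scales. For $\bar y\neq\bar z$ and $v\in\R^d$, write
\[
\omega(z,y)=\frac{\bar y-\bar z}{|\bar y-\bar z|},\qquad \ell_\omega(v)=v^0-\omega\cdot\bar v.
\]

\begin{lemma}\label{lem:cone}
Let $\h$ be $\e$-flat, let $1\le|\bar y-\bar z|\le10$, and let $\omega=\omega(z,y)$. If $|\zeta|+|\xi|\le\e$, then
\[
\big|\sigma(z+\zeta,y+\xi)-\sigma(z,y)-\ell_\omega(\xi-\zeta)\big|\le C\e\,(|\zeta|+|\xi|).
\]
\end{lemma}

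\begin{proof}
We prove the lower bound on $\sigma(z+\zeta,y+\xi)$ in the larger range $\frac12\le|\bar y-\bar z|\le11$. The upper bound then follows by exchanging the two pairs of points, which changes $\omega$ by at most $C\e$.

Let $\delta=|\zeta|+|\xi|>0$ and $\sigma(z,y)-\e<s<\sigma(z,y)$. Let $\gamma(t)=(t,\bar\gamma(t))$, $t\in[t_0,t_1]$, be a timelike curve from $z+se_0$ to $y$. By \eqref{eq:C0}, $T=t_1-t_0$ differs from $|\bar y-\bar z|$ by at most $C\e$. Set $\bar v=(\bar\xi-\bar\zeta)/T$, and define $\phi:[t_0,t_1]\to\R^d$ by
\[
\phi(t_1)=\xi,\qquad\dot\phi=\big(\dot{\bar\gamma}\cdot\bar v+M\e\delta,\ \bar v\big),
\]
where $M$ is a constant to be chosen, and $\e\le1/M$. Then $|\phi|+|\dot\phi|\le C\delta$ with $C$ independent of $M$, and $\eta(\dot\gamma,\dot\phi)=-M\e\delta$. Using both conditions of $\e$-flatness, and $\delta\le\e$, we find
\[
\begin{split}
\h_{\gamma+\phi}(\dot\gamma+\dot\phi,\dot\gamma+\dot\phi)
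&\le\h_\gamma(\dot\gamma,\dot\gamma)+4\e|\phi|+2\eta(\dot\gamma,\dot\phi)+4\e|\dot\phi|+2|\dot\phi|^2\\
&\le(C-2M)\,\e\delta.
\end{split}
\]
Fix $M$ so that the right-hand side is negative. Since $1+\dot\phi^0>0$, the curve $\gamma+\phi$ is timelike, and it ends at $y+\xi$. Its initial point is determined by $\bar\phi(t_0)=\bar\zeta$ and
\[
\phi^0(t_0)=\xi^0-\frac{\bar y-\bar z}{T}\cdot(\bar\xi-\bar\zeta)-M\e\delta T.
\]
Thus this point is $z+\zeta+s'e_0$, with $s'\ge s+\ell_\omega(\xi-\zeta)-C\e\delta$. Letting $s\uparrow\sigma(z,y)$ gives the lower bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The proof has five steps. Step~I reduces the problem to $\e$-flat metrics. Steps~II--IV show that $f$ is locally bi-Lipschitz, and in Step~V we apply Theorem~\ref{thm:liouville}.

\step{Step I: Localization}
In a strongly causal spacetime, the open sets $\{z:x\ll z\ll y\}$ form a basis of the topology. Both $f$ and $f^{-1}$ preserve this family, so $f$ is a homeomorphism.

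Fix a point of $\M$, and choose charts centered at this point and at its image. As explained above, we may assume that on $B_1$ the metrics agree, up to constant factors, with $\e$-flat metrics, which we again denote by $\g$ and $\h$. Timelike curves with both endpoints close to the origin remain in $B_1$. For the original spacetimes this follows from strong causality, and for the $\e$-flat metrics from \eqref{eq:cones}. Hence the original and the $\e$-flat chronological relations coincide near the origin.

We thus have a homeomorphism $f:U\to U'$ between neighborhoods of the origin, with $f(0)=0$ and $U\subset B_1$, that preserves the $\e$-flat relations $\ll$ in both directions. Replacing $\h(y)$ by $\h(ry)$ with $r\le1$ preserves $\e$-flatness. After dilating the target coordinates we may therefore also assume that
\[
B_{10}\subset U'.
\]
The function $\sigma$ refers to $\h$ from now on.

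For $x\in U$, let
\[
\Lambda(x)=\limsup_{\delta\downarrow0}\frac{f^0(x+\delta e_0)-f^0(x)}{\delta}\in[0,\infty].
\]
By \eqref{eq:cones}, every increment $\xi=f(x+\delta e_0)-f(x)$ with $\delta>0$ satisfies
\begin{equation}\label{eq:increment}
|\bar\xi|\le(1+2\e)\xi^0,\qquad|\xi|\le2\xi^0.
\end{equation}
In particular, $f^0$ is increasing on each segment parallel to $e_0$. Monotone functions are differentiable almost everywhere, so $\Lambda$ is finite on a dense subset of $U$.

\step{Step II: Propagation along two light cones}
Let $a_1,a_2,b\in U$, and write $z_i=f(a_i)$, $y=f(b)$ and $\omega_i=\omega(z_i,y)$. Suppose that
\begin{equation}\label{eq:transversal}
\sigma(z_i,y)=0,\qquad1\le|\bar y-\bar z_i|\le10\quad(i=1,2),\qquad|\omega_1+\omega_2|\le\tfrac32.
\end{equation}
We claim that
\begin{equation}\label{eq:propagation}
\Lambda(b)\le C\big(\Lambda(a_1)+\Lambda(a_2)\big).
\end{equation}

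Since $\sigma(z_i,y)=0$, we have $z_i\not\ll y$, and so $a_i\not\ll b$. It follows that
\[
a_i+e^2\delta\,e_0\not\ll b+\delta\,e_0\qquad\text{for every }\delta>0.
\]
Indeed, otherwise Lemma~\ref{lem:push}, applied to $\g$ with $T=2$, would give $a_i\ll b$. For small $\delta$, set
\[
\zeta_i=f(a_i+e^2\delta e_0)-z_i,\qquad\xi=f(b+\delta e_0)-y.
\]
Then $z_i+\zeta_i\not\ll y+\xi$, that is, $\sigma(z_i+\zeta_i,y+\xi)\le0$. By the continuity of $f$, Lemma~\ref{lem:cone} applies for small $\delta$. Together with \eqref{eq:increment}, it yields
\[
\ell_{\omega_i}(\xi)\le\ell_{\omega_i}(\zeta_i)+C\e(|\zeta_i|+|\xi|)\le C\zeta_i^0+C\e\,\xi^0.
\]
On the other hand, by \eqref{eq:increment} and \eqref{eq:transversal},
\[
\ell_{\omega_1}(\xi)+\ell_{\omega_2}(\xi)=2\xi^0-(\omega_1+\omega_2)\cdot\bar\xi\ge\left(\tfrac12-3\e\right)\xi^0.
\]
For small $\e$ we conclude that $\xi^0\le C(\zeta_1^0+\zeta_2^0)$. Dividing by $\delta$ and letting $\delta\downarrow0$ proves \eqref{eq:propagation}.

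\step{Step III: $\Lambda$ is bounded near the origin}
Here we use $d\ge3$. Identify $\R^3$ with the span of $e_0,e_1,e_2$, and consider the points
\[
z_\pm=(-8,\pm4,0),\qquad m_\pm=(-3,0,\pm3)
\]
of $B_{10}$. The map
\[
G_0:\R^3\to\R^3,\qquad G_0(m)=\big(\sigma_0(z_+,m),\ \sigma_0(z_-,m),\ \sigma_0(m,0)\big)
\]
vanishes at $m_+$ and at $m_-$. Its differential at $m_\pm$ is
\[
\begin{pmatrix}1&4/5&\mp3/5\\1&-4/5&\mp3/5\\-1&0&\mp1\end{pmatrix},
\]
which is invertible. Moreover, the spatial distance from either of $z_\pm$ to either of $m_\pm$ is $5$, that from $m_\pm$ to $0$ is $3$, and
\[
|\omega(z_+,m_\pm)+\omega(z_-,m_\pm)|=\tfrac65,\qquad\omega(m_+,0)+\omega(m_-,0)=0.
\]
We can therefore fix an absolute constant $\rho\in(0,1)$ with two properties. First, $G_0$ has degree $\pm1$ at $0$ on each of the balls $B_\rho(m_\pm)\subset\R^3$, and has no zeros on their boundaries. Second, the inequalities in \eqref{eq:transversal} hold for the triples $(z_+,z_-,m_\pm)$ and $(m_+,m_-,0)$, and continue to hold when each point is moved by at most $\rho$. We take $\e\le\rho$.

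Choose $a_\pm\in U$ with $|f(a_\pm)-z_\pm|<\e$ and $\Lambda(a_\pm)<\infty$. Let $x\in U$ be any point with $|f(x)|<\e$, and define
\[
G(m)=\big(\sigma(f(a_+),m),\ \sigma(f(a_-),m),\ \sigma(m,f(x))\big).
\]
On the two closed balls, $G$ is continuous by Lemma~\ref{lem:cone}, and $|G-G_0|\le C\e$ by \eqref{eq:C0}. For small $\e$, the homotopy invariance of the degree provides zeros $m'_\pm\in B_\rho(m_\pm)$ of $G$. Let $b_\pm=f^{-1}(m_\pm')$. Step~II applies to the triples $(a_+,a_-,b_+)$, $(a_+,a_-,b_-)$ and $(b_+,b_-,x)$, so that
\[
\Lambda(x)\le C\big(\Lambda(b_+)+\Lambda(b_-)\big)\le C\big(\Lambda(a_+)+\Lambda(a_-)\big)=:\Lambda_0.
\]
The points $a_\pm$ do not depend on $x$. Thus $\Lambda\le\Lambda_0<\infty$ at \emph{every} point of a neighborhood of the origin.

\step{Step IV: $f$ is locally bi-Lipschitz}
A continuous function on an interval whose upper right Dini derivative is everywhere at most $\Lambda_0$ has difference quotients at most $\Lambda_0$. Hence $f^0(x+\delta e_0)-f^0(x)\le\Lambda_0\delta$ for $x$ near the origin and small $\delta>0$.

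Let $x,x'$ be near the origin, with $|x-x'|=\delta>0$, and set $x_\pm=x\pm3\delta e_0$. By \eqref{eq:cones}, both $x$ and $x'$ lie chronologically between $x_-$ and $x_+$. Their images therefore lie between $f(x_-)$ and $f(x_+)$, and by \eqref{eq:cones} again,
\[
|f(x)-f(x')|\le4\big(f^0(x_+)-f^0(x_-)\big)\le24\Lambda_0\delta.
\]
Thus $f$ is locally Lipschitz. The hypotheses of the theorem are symmetric, so $f^{-1}$ is locally Lipschitz as well.

\step{Step V: $f$ is a conformal diffeomorphism}
By Rademacher's theorem, $f$ is differentiable at a.e.\ $x$. At such a point $A=Df(x)$ is invertible, and $f^{-1}$ is differentiable at $f(x)$ with derivative $A^{-1}$.

Let $v$ be future-directed and timelike at $x$. For small $s>0$ we have $x\ll x+sv$, so a timelike curve joins $f(x)$ to $f(x+sv)$. By \eqref{eq:cones}, this curve stays within $O(s)$ of $f(x)$. Its velocities thus lie in convex cones that shrink to the closed future cone of $\h(f(x))$ as $s\to0$. Hence $Av$ belongs to this closed cone. The same argument applies to $A^{-1}$, so $A$ maps the closed future cone at $x$ onto the one at $f(x)$. Two Lorentzian quadratic forms with the same timelike cone are positive multiples of each other. Therefore $f^*\h=\lambda^2\g$ a.e., and $df$ preserves the time orientation. By Step~IV, $\lambda$ is locally bounded away from zero.

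At each such point, the sign of $\det Df$ is the local degree of the homeomorphism $f$, which is locally constant. We may thus orient small neighborhoods so that $df$ preserves the orientation a.e. Theorem~\ref{thm:liouville} now gives all the assertions. \qed

\bigskip
We end this section with two remarks on the hypotheses.
\begin{enumerate}
\item The assumption $d\ge3$ is needed in Theorems~\ref{thm:liouville} and~\ref{thm:main}. For the metric $-du\,dv$ on $\R^2$, the map $(u,v)\mapsto(\phi(u),v)$ is a chronological isomorphism for every increasing homeomorphism $\phi$ of $\R$. It is a bi-Lipschitz conformal map whenever $\phi$ is bi-Lipschitz.
\item Theorem~\ref{thm:main} also applies to homeomorphisms that preserve $\le$ in both directions. Indeed, by Corollary~\ref{cor:push}, the set $\{y:x\ll y\}$ is the interior of $\{y:x\le y\}$.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
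\section{Applications to the time separation}\label{sec:tau}

\subsection{Proof of Theorem~\ref{thm:tau}}

We encode the time separation in the causal structure of a spacetime with one more dimension. This device is used systematically in \cite{Min19}.

Equip $\widehat\M=\M\times\R$ with the Lipschitz metric $\hat\g=\g+dz^2$ and the induced time orientation. A causal curve $(\gamma,z)$ in $\widehat\M$ projects to a causal curve $\gamma$ in $\M$, and $|\dot z|\le\sqrt{-\g(\dot\gamma,\dot\gamma)}$. If the endpoints of $\gamma$ are close to a given point, then $\gamma$ stays in a small chart, where its length is small. Hence $\widehat\M$ is strongly causal. We claim that
\begin{equation}\label{eq:product}
(x,s)\ll(y,t)\quad\Longleftrightarrow\quad\tau_\g(x,y)>|t-s|.
\end{equation}
Along a timelike curve $|\dot z|<\sqrt{-\g(\dot\gamma,\dot\gamma)}$, which proves one direction. Conversely, let $\gamma$ be a causal curve from $x$ to $y$ of length $\ell>|t-s|$. Let $z$ run from $s$ to $t$ as an affine function of the length traversed by $\gamma$. Then $(\gamma,z)$ is causal and has length $\sqrt{\ell^2-(t-s)^2}>0$. Corollary~\ref{cor:push} gives $(x,s)\ll(y,t)$.

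By \eqref{eq:product}, the map $\hat f(x,s)=(f(x),s)$ is a chronological isomorphism $\widehat\M\to\widehat\N$, and these spacetimes have dimension $d+1\ge3$. By Theorem~\ref{thm:main}, $\hat f$ is a $C^1$ diffeomorphism of class $W^{2,p}_\loc$, and $f^*\h+dz^2=\lambda^2(\g+dz^2)$. Comparing the $dz^2$ components gives $\lambda=1$, so $f^*\h=\g$.

The remaining argument is classical \cite{CH70}. Since $f\in W^{2,p}_\loc$ is a $C^1$ diffeomorphism, we may differentiate $f^*\h=\g$ and solve for the second derivatives. In terms of the Christoffel symbols,
\[
\pl_i\pl_jf^a=(\Gamma_\g)^l_{ij}\,\pl_lf^a-\big((\Gamma_\h)^a_{bc}\circ f\big)\,\pl_if^b\,\pl_jf^c\qquad\text{a.e.}
\]
The right-hand side is locally bounded, so $f\in C^{1,1}$. If $k\ge1$, the Christoffel symbols are of class $C^{k-1,\alpha}$, and induction on this identity gives $f\in C^{k+1,\alpha}$. \qed

\subsection{Proof of Theorem~\ref{thm:example}}

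We start from a symmetric two-dimensional metric whose conformal factor vanishes at one point. An asymmetric change of coordinates makes it nondegenerate, at the cost of making the symmetry singular.

\step{Step I: The construction}
Fix an integer $m\ge1$ with $2m/(2m+1)\ge\alpha$. On $\R^2$, with coordinates $(U,V)$, let $\Omega=U^{2m}+V^{2m}$ and
\[
\Phi(U,V)=(u,v)=\left(\frac{U^{2m+1}}{2m+1}+UV^{2m},\ V\right).
\]
The map $\Phi$ is a smooth homeomorphism of $\R^2$ with Jacobian $\Omega$, so it is a diffeomorphism off the origin. We regard $U$, $V$ and $H=2m\,UV^{2m-1}$ as continuous functions of $(u,v)$. On $\R^d$, with coordinates $(u,v,z)\in\R^2\times\R^{d-2}$, define
\[
\g=-du\,dv+H\,dv^2+|dz|^2.
\]
This is a continuous Lorentzian metric, time-oriented by $(1+H)\pl_u+\pl_v$. It is smooth outside the spacelike subspace $\Sigma=\{u=v=0\}$. Since $du=\Omega\,dU+H\,dV$,
\begin{equation}\label{eq:null}
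\g=-\Omega\,dU\,dV+|dz|^2\qquad\text{outside }\Sigma.
\end{equation}
Let $f$ be the homeomorphism of $\R^d$ given in the coordinates $(U,V,z)$ by
\[
(U,V,z)\mapsto(V,U,z).
\]
It is an involution that fixes $\Sigma$. By \eqref{eq:null}, outside $\Sigma$ it is a smooth isometry that preserves the time orientation. In the coordinates $(u,v,z)$,
\[
f(u,0,0)=\big(0,\ ((2m+1)u)^{1/(2m+1)},\ 0\big).
\]
Thus $f$ is neither differentiable at the origin nor Lipschitz near it.

\step{Step II: $\g$ is of class $C^{0,\alpha}$}
Let $\beta=1/(2m+1)$ and $\varrho=|u|^\beta+|v|$. The function $H$ is smooth off the origin of $\R^2$, and satisfies $H(s^{2m+1}u,sv)=s^{2m}H(u,v)$ for $s>0$. Hence
\[
|H|\le C\varrho^{2m},\qquad|\pl_uH|\le C\varrho^{-1},\qquad|\pl_vH|\le C\varrho^{2m-1}.
\]
Let $p,q$ lie in a bounded subset of $\R^2$, with $|p-q|=\delta\le1$. Along the segment between them, $\varrho$ varies by at most $2\delta^\beta$. If $\varrho(p)\le3\delta^\beta$, then $|H(p)|+|H(q)|\le C\delta^{2m\beta}$. Otherwise $\varrho\ge\delta^\beta$ on the segment, and $|H(p)-H(q)|\le C\delta^{1-\beta}$. As $2m\beta=1-\beta\ge\alpha$, the claim follows.

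\step{Step III: $f$ preserves $\le$ and $\tau_\g$}
Outside $\Sigma$, a causal curve satisfies $\dot U\ge0$, $\dot V\ge0$ and $|\dot z|^2\le\Omega\dot U\dot V$. The functions $U$ and $V$ are continuous and vanish on $\Sigma$, so they are nondecreasing along the entire curve. Since $\Sigma$ is spacelike, the curve meets it at most once, and $U+V$ is strictly increasing. Taking $U+V$ as the parameter, we obtain a Lipschitz curve $(U,V,z)$ with
\begin{equation}\label{eq:curves}
\dot U\ge0,\qquad\dot V\ge0,\qquad\dot U+\dot V=1,\qquad|\dot z|^2\le\Omega\,\dot U\dot V,
\end{equation}
whose length is $\int(\Omega\dot U\dot V-|\dot z|^2)^{1/2}$. Conversely, $\Phi$ is smooth, so every Lipschitz curve satisfying \eqref{eq:curves} is Lipschitz in $(u,v,z)$, and is a causal curve of $\g$.

Both \eqref{eq:curves} and the length are symmetric in $U$ and $V$. Hence $f$ preserves $\le$ and $\tau_\g$. By \eqref{eq:curves}, a causal curve whose endpoints are close to a given point stays close to it, so $\g$ is strongly causal.

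\step{Step IV: $f$ preserves $\ll$}
Let $x\ll y$. If a timelike curve from $x$ to $y$ avoids $\Sigma$, then its image is timelike, and $f(x)\ll f(y)$. Otherwise, by splitting the curve, we may assume that $x\in\Sigma$ or $y\in\Sigma$. The two cases are symmetric, so let $x\in\Sigma$.

For small $\delta>0$, the point $x''=x+\delta(\pl_u+\pl_v)$ satisfies $x\ll x''$, and has $U,V>0$. The point $x'=f(x'')$ also has $U,V>0$, and tends to $x$ as $\delta\to0$. Since $\ll$ is open, $x'\ll y$ for small $\delta$. A timelike curve starting at $x'$ avoids $\Sigma$, hence
\[
f(x)=x\ll x''=f(x')\ll f(y).
\]
As $f$ is an involution, it preserves all three structures in both directions. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Linear elliptic systems and mean oscillation}\label{app}

The following facts are standard; see \cite[Chapters 4--7]{GM12}. Let $Q\subset\R^d$ be an open cube of side $r$. For $x\in Q$, let $L(x)$ be a linear map of $\R^{d\times d}$ into itself with
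\[
\|L(x)\|\le\kappa^{-1},\qquad|L(x)(a\otimes\xi)|\ge\kappa|a||\xi|\quad\text{for all }a,\xi\in\R^d.
\]
Then $L^*L$, where $L^*$ is the Euclidean adjoint, satisfies the Legendre--Hadamard condition. Let $w\in W^{1,2}(Q;\R^d)$ be a weak solution of $\div(L^*L\,Dw)=\div b$.

\begin{enumerate}
\item[(E1)] Suppose that $L$ is constant. Then $\|L(D\phi)\|_{L^2}\ge\kappa\|D\phi\|_{L^2}$ for all $\phi\in W^{1,2}_0(Q;\R^d)$, so the Dirichlet problem is uniquely solvable. If $b=0$, then $w$ is smooth and
\[
\sup_{\frac12Q}|Dw|\le\frac{C(d,\kappa)}{r}\left(\frac1{|Q|}\int_Q|w|^2\right)^{1/2}.
\]
The same estimate applies to $\pl_jw-c$ for any constant vector $c$.

\item[(E2)] If $L$ is uniformly continuous and $b\in L^p(Q)$, where $2\le p<\infty$, then
\[
\|Dw\|_{L^p(\frac12Q)}\le C\big(\|w\|_{L^2(Q)}+\|b\|_{L^p(Q)}\big).
\]
Here $C$ depends only on $d$, $p$, $\kappa$, $r$ and the modulus of continuity of $L$.

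\item[(E3)] If $L,b\in C^{j,\alpha}$, where $j\ge0$ and $0<\alpha<1$, then $w\in C^{j+1,\alpha}_\loc(Q)$.

\item[(E4)] For $F\in L^2(Q)$, let $E(Q')$ be the $L^2$ mean oscillation of $F$ on an axis-parallel cube $Q'\subset Q$. The John--Nirenberg inequality gives
\[
\left(\frac1{|Q|}\int_Q|F-(F)_Q|^4\right)^{1/4}\le C(d)\sup_{Q'\subset Q}E(Q').
\]
By Campanato's criterion, if $E(Q')\le C\rho^\alpha$ for all cubes $Q'\subset Q$ of side $\rho$, where $0<\alpha<1$, then $F$ has a representative in $C^{0,\alpha}(Q)$.
\end{enumerate}

\end{document}
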